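# Semiclassical trace formula for radial power-law potentials, with an error bound uniform from the harmonic oscillator to the billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** A trace formula with a proved remainder is derived for the potentials $r^\alpha$ in any dimension $D\ge2$. It covers the averaged level density and the unsmoothed shell-correction energy. At scaled energy $k$, orbit families contribute terms of order $k^{D-3/2}$. The remainder is $O(k^{D-2}\log^2k)$ for $\alpha$ in any compact subset of $(2,\infty)$, bifurcations included, and $O(k^{D-7/4}\log^2k)$ uniformly as $\alpha\to\infty$. A single Fresnel term for the circle orbit describes the passage from a bifurcation to the Gutzwiller regime. Each family carries a gamma-function phase that turns the soft-wall Maslov index into that of the billiard when $\alpha$ becomes comparable to $k$. A companion formula holds for all $\alpha\ge2$, including the oscillator.

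## I. Introduction

The stability of a finite fermion system depends on how its levels bunch near the Fermi energy. Strutinsky's method converts this bunching into a shell-correction energy [1], and periodic-orbit theory traces it to classical orbits [2–5]. A useful model with a diffuse surface is the radial power-law (RPL) potential $r^\alpha$, which imitates the Woods–Saxon well and has scale-invariant dynamics [6]. As $\alpha$ grows, new orbit families branch off the circle orbit at a dense set of values, where the standard amplitudes diverge or jump.

Magner, Vlasenko and Arita [7] treated this model for $D=2$ by the improved stationary-phase method (ISPM), which was later extended to $D=3$ [8,9]. Three questions remain.

1. The ISPM formulas are supported by numerical comparisons and have no error estimate.
2. Magner and Arita [9] observed that their circle-orbit term must vanish at a bifurcation to avoid double counting. They left open how it passes into the isolated-orbit term.
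3. In the billiard limit the Maslov index has to be changed by hand [7], so steep but finite walls are not described.

Several ingredients of the answer are known. Richens [10] identified stable isolated orbits with end-point corrections to the Berry–Tabor integral. Formal uniform approximations exist for torus bifurcations [11] and for the quartic perturbation of the oscillator [12]. Friedrich and Trost [13] developed nonintegral Maslov indices, and Koch [14] studied surface phase shifts in orbit sums for clusters. Rigorous asymptotics for a fixed smooth integrable system were given by Colin de Verdière [15]. For large $\alpha$, Degano [16] proved asymptotics of the radial spectral determinant in three separate regimes, and del Valle and Turbiner [17] studied corrections to the quantization rule numerically. To our knowledge, no trace formula with a remainder uniform in $\alpha$ has been given.

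We prove such a formula, and it answers all three questions. Section II describes the classical dynamics. Section III states the trace formulas and derives the shell energy. Section IV discusses bifurcations and limits, and Sec. V summarizes. The main proofs are in Appendices A–D.

## II. Classical dynamics and bifurcations

Let $H=-\Delta+r^\alpha$ on $\mathbb R^D$, with $\alpha\ge2$. Put $a=\alpha+2$ and $\rho=(\alpha-2)/\alpha$. The scaled energy $k=E^{1/2+1/\alpha}$ corresponds to $\sqrt2\,\varepsilon$ in Ref. [7]. **Constants in $O$, $\lesssim$ and $\asymp$ never depend on $\alpha$.** They may depend on $D$ and on the test function, and $k$ is assumed large.

Langer's substitution $r=E^{1/\alpha}e^x$ brings the radial equation to

$$y''+qy=0,\qquad q=k^2V(x)-L^2,\qquad V=e^{2x}-e^{ax},\tag{2.1}$$

with $L=\ell+D/2-1$. Denote by $k_{nL}$ the level with $n$ radial nodes. It is defined for all real $L\ge0$.

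The function $V$ has its maximum $\lambda_C^2=(\alpha/a)(2/a)^{2/\alpha}$ at the point $x_C$ where $e^{\alpha x_C}=2/a$. For $\lambda=L/k\le\lambda_C$, with turning points $x_\pm$, define

$$j(\lambda)=\frac1\pi\int_{x_-}^{x_+}\!\sqrt{V-\lambda^2}\,dx,\quad f=-j',\quad K=j'',\quad \tau=2\pi\Big(\lambda+\frac jf\Big).\tag{2.2}$$

The radial action is $kj$. The frequency ratio $\omega_\varphi/\omega_r$ is $f$, the curvature of the energy surface is $K$, and $\tau$ is the scaled period per revolution.

**Lemma 1.** *Let $\theta=(\lambda_C-\lambda+1/\alpha)^{1/2}$. For $0\le\lambda\le\lambda_C$,*

$$f\asymp\theta,\qquad j\asymp\theta\,(\lambda_C-\lambda),\qquad K\asymp\rho/\theta,\qquad |K'|\lesssim\rho/\theta^3 .\tag{2.3}$$

The proof is in Appendix A. Monotonicity of $f$ is known [18], but we need the uniform bounds. The end values are $f(0)=1/2$, $f(\lambda_C)=a^{-1/2}$ and $K(\lambda_C)=(\alpha+1)(\alpha-2)/(12a^{3/2}\lambda_C)$, as in Ref. [7]. It follows that $0\le\tau'=2\pi jK/f^2\lesssim1$ and $\pi\le\tau\lesssim1$.

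For $\alpha>2$, a family $(v,m)$ closes after $v$ radial oscillations and $m$ revolutions. The two integers need not be coprime. The family exists for $2m\le v<m\sqrt a$, at the unique $\lambda$ with $f(\lambda)=m/v$, and its scaled period is $\tau_{vm}=m\tau(\lambda)$. The diameters have $v=2m$. Every other family is born from the $m$-fold circle orbit at $\alpha_{\rm bif}=(v/m)^2-2$. The primitive circle orbit has period $\tau_C=2\pi\lambda_C$.

## III. Trace formulas

Let $G$ be real, continuous, and equal to a Schwartz function on each half-line. With the levels $k_i$ counted with multiplicity, put

$$T_G(k)=\sum_iG(k_i-k),\qquad \hat G(\tau)=\int G(x)e^{i\tau x}dx .$$

Then $|\hat G|+|\hat G'|\lesssim(1+\tau^2)^{-1}$. A Gaussian $G$ gives the averaged level density, and a $G$ with a kink gives the shell energy. We use the abbreviations

$$w(\lambda)=\frac{2(k\lambda)^{D-2}}{(D-2)!},\qquad R=\min(\alpha^{1/2},k^{1/4})\log^2k .$$

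### A. Reflection phase and Regge trajectories

Define

$$\phi(\nu)=\arg\Gamma(1+i\nu)-\nu\log\nu+\nu-\frac\pi4,\qquad \nu=\frac{2k}{a}\sqrt{1-\lambda^2},\tag{3.1}$$

with the continuous branch of the argument. This is the phase by which reflection from an exponential wall differs from its WKB value. One has $\phi(0)=-\pi/4$, $|\phi|\lesssim\min(1,\nu^{-1})$ and $|\phi'|\lesssim\min(\nu^{-1},\nu^{-2})$.

**Lemma 2.** *There is an absolute constant $n_0$ such that, for all $\alpha\ge2$, $L\ge0$ and $n\ge n_0$, the level $k=k_{nL}$ satisfies*

$$k\,j(L/k)+\frac{\phi(\nu)}\pi=n+\frac12+O\Big(\frac{\log k}{n}\Big).\tag{3.2}$$

This is proved in Appendix B. Near the billiard limit the level spacing in $n$ is unbounded, while the spacing in $L$ stays of order one. We therefore sum over $L$ first, along Regge trajectories.

For $n+\frac12\le kj(0)$, let $\lambda_n$ solve $kj(\lambda_n)=n+\frac12$. Put $\tau_n=\tau(\lambda_n)$ and $L_n=k\lambda_n+\chi(\lambda_n)$, where $\chi=\phi(\nu)/(\pi f)$.

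**Theorem 3.** *For all $\alpha\ge2$,*

$$T_G(k)=\sum_nw(\lambda_n)\sum_{L\in\mathbb Z+D/2}G\Big(\frac{2\pi(L-L_n)}{\tau_n}\Big)+O(k^{D-2}R).\tag{3.3}$$

The proof is in Appendix C.

### B. Orbit families and circle orbits

Poisson summation turns Eq. (3.3) into an orbit sum with two kinds of terms. The family $(v,m)$ gives

$$P_{vm}=c_{vm}\,w\,\hat G(\tau_{vm})\,\frac{\tau_{vm}}{2\pi}\sqrt{\frac{k}{v^3K}}\;e^{i[k\tau_{vm}-\pi v+\pi/4+2v\phi(\nu)]}.\tag{3.4}$$

Here $w$, $K$ and $\nu$ are taken on the orbit, and $c_{vm}$ is $1/2$ for diameters and $1$ otherwise. This is the Berry–Tabor term, multiplied by $e^{2i\phi}$ for each reflection.

The $m$-fold circle orbit gives

$$C_m=w(\lambda_C)\,\lambda_C\,\hat G(m\tau_C)\,B_m\,e^{i[mk\tau_C+2m\sqrt a\,\phi(\nu_C)]},\tag{3.5}$$

where $\nu_C$ is the value of $\nu$ at $\lambda_C$, and

$$B_m=\sum_{v\in\mathbb Z}(-1)^v\,\frac{\operatorname{sgn}(v-m\sqrt a)}{\sigma_m}\,\mathcal F\Big(\frac{|v-m\sqrt a|}{\sigma_m}\Big),\qquad \sigma_m^2=\frac{m(\alpha+1)(\alpha-2)}{12k\lambda_C}.\tag{3.6}$$

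We set $\operatorname{sgn}0=1$, and $\mathcal F$ is the Fresnel integral

$$\mathcal F(x)=\int_0^\infty e^{2\pi i(xt+t^2/2)}dt=\tfrac12e^{i\pi/4-i\pi x^2}\operatorname{erfc}\big(e^{-i\pi/4}\sqrt\pi\,x\big).$$

Rotating the contour by $\pi/4$ shows that, for $x\ge0$,
$$|\mathcal F|\lesssim(1+x)^{-1},\qquad|\mathcal F'|\lesssim(1+x)^{-2},\qquad\mathcal F=\frac i{2\pi x}+O(x^{-3}).$$
Hence the alternating sum (3.6) converges and is $O(1/\sigma_m)$. Its part with $|v-m\sqrt a|\ge\frac12$ is $O(1)$.

### C. Total trace formula

The Thomas–Fermi density is
$$g_{\rm TF}(k)=\frac{D\,\Gamma(1+D/\alpha)\,k^{D-1}}{2^D\,\Gamma(1+D/2)\,\Gamma(1+D/2+D/\alpha)} .$$

**Theorem 4.** *For all $\alpha>2$,*

$$T_G(k)=\hat G(0)\,g_{\rm TF}(k)+2\operatorname{Re}\sum_{m\ge1}(-1)^{mD}\Big[\sum_{2m\le v<m\sqrt a}P_{vm}+C_m\Big]+O\Big(k^{D-2}\Big[R+\frac{\log k}{\alpha-2}\Big]\Big).\tag{3.7}$$

*The series converges absolutely.*

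The proof is in Appendix D. Nothing is assumed about the distance from $\alpha$ to the bifurcation values, and $\alpha$ may grow with $k$ at any rate. For $\alpha\ge\alpha_0>2$, the remainder is smaller than the family scale $k^{D-3/2}$ by a factor $O(k^{-1/4}\log^2k)$. If $\alpha$ is also bounded, the factor is $O(k^{-1/2}\log^2k)$.

### D. The shell-correction energies

As in Ref. [7], we smooth in the scaled energy. The spin factor is omitted. Let $W$ be a real, even Schwartz function with $\hat W=1$ near $0$ and $\hat W=0$ for $|\tau|\ge\pi$. Put $\Omega(\mu)=\sum_i(\mu-k_i)_+$ and $\tilde\Omega=\Omega*W$. The sum of the $N$ lowest scaled levels and its Strutinsky average are
$$\mathcal U=\max_\mu[N\mu-\Omega(\mu)],\qquad \tilde{\mathcal U}=Nk_F-\tilde\Omega(k_F),\qquad\text{where }\tilde\Omega'(k_F)=N .$$
Let $\mathcal S(k)$ be the orbit series in Eq. (3.7) with $\hat G(\tau)$ replaced by $\tau^{-2}$.

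**Corollary 5.** *The shell energy at fixed Fermi level, $\tilde\Omega(k)-\Omega(k)$, equals $\mathcal S(k)$ up to the remainder in Eq. (3.7). At fixed particle number, uniformly for $\alpha\ge\alpha_0>2$,*

$$\mathcal U-\tilde{\mathcal U}=\mathcal S(k_F)+O(k_F^{D-5/3}).\tag{3.8}$$

*Proof.* We have $\Omega-\tilde\Omega=T_G$ for an admissible $G$ with $\hat G=-(1-\hat W)/\tau^2$. All periods are at least $\pi$, so the first claim follows. Theorem 4 with $G=W$ gives $\tilde\Omega''\asymp k^{D-1}$.

In $\mathcal S$, the terms with given $m$ have total modulus $O(k^{D-3/2}m^{-3/2})$, by Eq. (D3) below. The following parts sum to $O(k^{D-2})$: the families with $v>mk$, the circle terms when $\alpha>k^{1/2}$, and the parts of $B_m$ with $|v-m\sqrt a|\ge\frac12$. Differentiating any other term in $k$ increases its bound by a factor $O(m)$. Since $\sum_m m^{-3/2}\min(1,m|h|)\lesssim|h|^{1/2}$, we get for $|h|\le1$
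$$|T_G(k+h)-T_G(k)|\lesssim k^{D-2}\big(k^{1/2}|h|^{1/2}+R\big).$$

Moving $\mu$ from $k=k_F$ to $k+h$ therefore changes $N\mu-\Omega(\mu)$ by at most $k^{D-2}(Ck^{1/2}|h|^{1/2}+CR-ckh^2)$. This is negative at $|h|=1$, so by concavity the maximum lies in $|h|<1$. There the change is at most $O(k^{D-5/3})$. ∎

## IV. Amplitude enhancement and limiting cases

**Bifurcations.** Fix $v>2m$. At $\alpha=\alpha_{\rm bif}$, the term $v$ of $B_m$ makes $C_m$ equal to one half of the limiting value of $P_{vm}$, up to $O(k^{D-2})$. Just above $\alpha_{\rm bif}$ the family enters with full weight and this term of $B_m$ changes sign, so the total is continuous.

At the bifurcation, the family term of Ref. [7] already supplies this half by itself. The circle term of the same order that is added there is thus a leading-order error. This confirms the double counting noted in Ref. [9].

The transition takes place at $|\alpha-\alpha_{\rm bif}|\asymp k^{-1/2}$. Beyond it, the asymptotics of $\mathcal F$ and the partial fractions of $1/\sin$ give $B_m\sim-i/(2\sin\pi m\sqrt a)$. For $D=2$ and even $G$, the term $2\operatorname{Re}C_m$ then approaches
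$$\frac{\tau_C}{\pi}\,\hat G(m\tau_C)\,\frac{\sin mk\tau_C}{\sin\pi m\sqrt a}.\tag{4.1}$$
This is the full Gutzwiller term for the two senses of rotation, with Maslov index $2\lfloor m\sqrt a\rfloor+1$. The circle term of Ref. [7] tends instead to a reduced amplitude with index $4m$.

The amplitude in Eq. (4.1) exceeds our remainder as long as $|\alpha-\alpha_{\rm bif}|\ll\log^{-2}k$. Theorem 4 thus covers the whole transition left open in Ref. [9].

**Harmonic oscillator.** The remainder in Theorem 3 has no singularity at $\alpha=2$. There $\tau_n=\pi$ and $L_n=k/2-2n-1+O(1/k)$, which reproduces the shells $k=4n+2\ell+D$. Equation (3.3) describes their splitting for every $\alpha-2$, with error $O(k^{D-2}\log^2k)$ for $\alpha\le3$.

**Billiard.** As $\alpha\to\infty$, the family $(v,m)$ has $\lambda\to\cos(\pi m/v)$, $\tau_{vm}\to2v\sin(\pi m/v)$ and $K\to1/[\pi\sin(\pi m/v)]$. The phase depends on the ratio $\alpha/k$. If $\alpha/k\to\gamma$, then
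$$2v\phi(\nu)\to2v\,\phi\Big(\frac2\gamma\sin\frac{\pi m}v\Big).\tag{4.2}$$

For $\gamma=0$ this vanishes, leaving the Maslov index $2v$. For $\gamma=\infty$ it equals $-\pi v/2$. The index is then $3v$, and Eq. (3.4) gives the known polygon terms of the disk and the sphere [3,5]. For intermediate $\gamma$, neither constant index is correct at leading order.

## V. Conclusions

We have proved trace formulas for the RPL potentials in every dimension $D\ge2$. Together they control the level density and the shell energy from the oscillator, through all bifurcations, to the billiard. Compared with the ISPM formulas, they correct the circle-orbit term, add the reflection phase needed for steep walls, and bound the error.

The remainder does not resolve terms of order $k^{D-2}$. These include the circle orbit at a fixed distance from all bifurcations and the diameters for $D=3$. We do not claim that the exponent $1/4$ in $R$ is optimal. No numerical comparison has been made.

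## Appendix A: Frequencies and curvature

Put $\beta=2\alpha/a$ and $F(y)=f(\lambda_Ce^{-y})$. In $f=(\lambda/\pi)\int(V-\lambda^2)^{-1/2}dx$, multiply by $\lambda^{s-1}$ and integrate first over $\lambda$, then over $x$. Two beta integrals give

$$Z(s):=s\int_0^\infty Fe^{-sy}dy=\lambda_C^{-s}\,\frac{\Gamma(\frac{s+1}2)\,\Gamma(1+s/\alpha)}{2\sqrt\pi\,\Gamma(1+s/\beta)}.\tag{A1}$$

We use Binet's integrals for $\log\Gamma$, a standard device for gamma ratios. They yield $Z=a^{-1/2}\exp\int_0^\infty e^{-sy}\kappa(y)\,dy/y$, with
$$\kappa(y)=\frac1{2\sinh y}+\frac12\coth\frac{\alpha y}2-\frac12\coth\frac{\beta y}2 .$$
Expanding the exponential, or differentiating it in $s$, gives respectively

$$F(y)=a^{-1/2}\Big[1+\sum_{r\ge1}\frac1{r!}\int_0^y(\kappa/y)^{*r}\Big],\qquad yF'(y)=F(0)\kappa(y)+\int_0^y\kappa(y-y')F'(y')\,dy',\tag{A2}$$

where $*r$ denotes the $r$-fold convolution. The values of $f$ and $K=F'/\lambda$ at $\lambda_C$ follow at once.

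**Lower bounds.** At $\alpha=2$ one has $\kappa=0$. Moreover,
$$\partial_\alpha\kappa=\frac{g(\beta y/2)-g(\alpha y/2)}{\alpha^2y},\qquad g(z)=\Big(\frac z{\sinh z}\Big)^2 .$$
Since $g$ decreases and $\beta\le\alpha/2$, this is positive. It is $\gtrsim y$ when $\alpha y\le4$. Integration over $\alpha$ gives $\kappa\gtrsim\rho\min(1,\alpha y)$ for $y\le1$, and $\kappa\gtrsim\rho$ on each fixed compact subset of $(0,\infty)$. By Eq. (A2), $F$ increases and
$$F'(y)\ge y^{-1}F(y/2)\min_{[y/2,y]}\kappa .\tag{A3}$$

Because $V'\le2$, we have $x_+-x_-\ge(\lambda_C^2-\lambda^2)/2$. Hence $f\gtrsim\lambda(\lambda_C^2-\lambda^2)^{1/2}$. Together with monotonicity and $f\ge a^{-1/2}$, this gives $f\gtrsim\theta$. Equation (A3) then gives $K\gtrsim\rho/\theta$ for $y$ in any fixed bounded interval.

**Upper bounds for $y\le1$.** Consider the complex region $\{|y|\le1/\alpha\}\cup\{|y|\le2,\ |\arg y|\le\pi/4\}$. There
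$$\kappa=\tfrac12\coth(\alpha y/2)-1/(\alpha y)+O(|y|),$$
and also $\kappa=O(\rho|y|)$ if $\alpha\le3$. Along rays, $\int_0^y|\kappa|\,|dy/y|\le\frac12\log(1+\alpha|y|)+O(1)$, and this integral is $O(\rho)$ for $\alpha\le3$.

The series in Eq. (A2) is therefore analytic, with $|F-F(0)|\lesssim\rho(|y|+1/\alpha)^{1/2}$. Cauchy's inequalities on discs of radius $c(y+1/\alpha)\asymp\theta^2$ give the upper bounds in Eq. (2.3).

**The range $y\ge1$.** Invert Eq. (A1) along two rays of directions $\pm3\pi/4$. Start them at $s=-11/4$ if $\alpha\le5/2$, and at $s=-9/4$ otherwise. By Stirling's formula, $Z$ is uniformly bounded on this contour. For $\alpha\le5/2$, $\partial_\alpha Z$ is polynomially bounded there, and $Z=1/2$ at $\alpha=2$.

The poles crossed are $0$, $-1$ and, when $\alpha\le5/2$, $-\alpha$. Therefore
$$f=\tfrac12-K_0\lambda+c_\alpha\lambda^\alpha+O(\rho\lambda^{9/4}),\qquad K_0=\frac{\Gamma(1-1/\alpha)}{\sqrt\pi\,\Gamma(\frac12-\frac1\alpha)}\asymp\rho .$$
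Here $c_\alpha=O(\rho)$, because it contains $1/\Gamma(-\alpha/2)$, and $c_\alpha=0$ for $\alpha>5/2$. The expansion may be differentiated twice under the contour integral. Thus $K=K_0+O(\rho\lambda)$ and $K'=O(\rho)$, which gives the remaining bounds on $K$. Integrating $f$ gives the bound on $j$. ∎

## Appendix B: The quantization rule

Put $I=kj(\lambda)$ and $p=(\lambda_C^2-\lambda^2)^{1/2}$, so that $I\asymp k\theta p^2$. Assume that $I\ge I_0$, a large constant. Define
$$\nu_+=\frac{2k}a\,e^{ax_+/2},\qquad\eta=e^{-\alpha(x_+-x_C)},$$
and fix a small absolute constant $\eta_0$.

### 1. Phase defects

For the solution regular at $-\infty$, write, where $q>0$,
$$y=\varrho\,q^{-1/4}\sin\Theta_-,\qquad(q^{1/4}y)'=\varrho\,q^{1/2}\cos\Theta_- .$$
Choose the branch for which $\lfloor\Theta_-/\pi\rfloor$ counts the zeros to the left, and put $\delta_-=\Theta_--\int_{x_-}^x\sqrt q$. Define $\Theta_+$ and $\delta_+$ in the same way for the decaying solution, with $x$ reflected. The differential equation gives

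$$|\delta_\pm'|\le|S|\,q^{-1/2},\qquad S=q^{1/4}(q^{-1/4})''.\tag{B1}$$

We shall show that, modulo $\pi$,

$$\delta_-(x_C)=\frac\pi4+O(1/I),\qquad\delta_+(x_C)=\frac\pi4+\phi(\nu_+)+O(1/I).\tag{B2}$$

### 2. Dependence on a parameter

Let $q$ depend on a parameter, with derivative denoted by a dot, and let $q$ be increasing on $(-\infty,x_0]$. Normalize $\varrho(x_0)=1$. Let
$$\xi=\tfrac12q^{-1/2}\int_{x_-}^x\dot q\,q^{-1/2},$$
which is the solution of $2q\xi'+q'\xi=\dot q$ regular at the turning point. Then

$$\dot\delta(x_0)=\xi Sy^2\big|_{x_0}-\frac12\int_{-\infty}^{x_0}\xi'''y^2dx .\tag{B3}$$

To see this, put $B=q^{-1/2}$, so that $\cot\Theta=By'/y-B'/2$. Differentiation gives
$$\dot\Theta=\int\dot q\,y^2-\frac{\dot B}B\,yy'+\frac{\dot B'}{2B}\,y^2 .$$
Insert $\dot B=\xi B'-\xi'B$ and the identity
$$(\dot q+\tfrac12\xi''')y^2=\big[\xi(y'^2+qy^2)-\xi'yy'+\tfrac12\xi''y^2\big]'.$$
The normalization reads $B(y'^2+qy^2)-B'yy'+B'^2y^2/(4B)=1$. The result is that $\dot\Theta$ equals $\xi\sqrt q$ plus the right side of Eq. (B3). Finally, $\xi\sqrt q$ is the derivative of the action integral. Boundary terms at infinity vanish in both applications below.

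We also use $(y'^2+qy^2)'=q'y^2$. If $|q'|\lesssim q^{3/2}$ at $x_0$, it implies

$$\int_{-\infty}^{x_0}|q'|y^2dx\lesssim\sqrt{q(x_0)},\qquad qy^2\lesssim\sqrt{q(x_0)}\quad(x\le x_0).\tag{B4}$$

### 3. Ordinary turning points

We use the following case of the Airy approximation (Ref. [19], Chap. 11, Sec. 3). Let $q=N^2Q(z)$, where $Q$ is analytic with $|Q|\le C$ in $|z|<1$, real for real $z$, $Q(0)=0$, and $Q'\ge c>0$ on $[-\frac12,\frac12]$. Then a solution with $y'/y\ge0$ at $z=-\frac12$ has $\delta(\frac12)=\pi/4+O(1/N)$ modulo $\pi$. The constant depends only on $c$ and $C$.

Apply this to $x_-$ when $\lambda\ge1/10$, and to $x_+$ when $\eta\ge\eta_0$. Let $l$ be the distance from the turning point to $x_C$. From
$$V'=2e^{2x}\big(1-e^{\alpha(x-x_C)}\big)$$
one finds $p^2\asymp l\min(1,\alpha l)$, that is, $l\asymp p\theta$. Also $|V'|\lesssim p^2/l$ on the disc of radius $l$ about the turning point, and $|V'|\gtrsim p^2/l$ on the middle half of its real diameter. The Airy estimate thus applies with $N=kpl\asymp I$.

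On the remaining interval up to $x_C$, we have $q\asymp k^2p^2$ and $\int|V''|\lesssim p^2/l$. So Eq. (B1) adds $O(1/I)$.

For $\eta\ge\eta_0$ we have $p^2\lesssim1/\alpha$ and $\nu_+\gtrsim k\alpha^{-3/2}\gtrsim I$. Hence $\phi(\nu_+)=O(1/I)$, and Eq. (B2) holds in these cases.

### 4. The steep wall, $\eta<\eta_0$

With $t=a(x-x_+)$ and $b=2/a$, Eq. (2.1) becomes $y_{tt}+\frac14\nu_+^2F_\eta y=0$, where
$$F_s(t)=1-e^t+s\,\frac{e^{bt}-1}b .$$
The point $x_C$ corresponds to $t_C=(\log\eta)/(1-b)$. For $0\le s\le\eta$, $F_s$ decreases on $[t_C,\infty)$, and $F_s\asymp1$ on $[t_C,-1]$. It follows that $p^2\asymp e^{ax_+}$, $\eta\asymp1/(\alpha p^2)$, $\theta\asymp p$ and $\nu_+/\eta\asymp I$.

Apply the reflected form of Eq. (B3), with parameter $s$ and base point $t_C$. By Eq. (B4), $y^2\lesssim1/\nu_+$ on $[t_C,-1]$, and $\int_{-1}^\infty e^ty^2dt\lesssim1/\nu_+$. We bound $\xi$ in two regions.

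- On the half-strip $\operatorname{Re}t\ge-2$, $|\operatorname{Im}t|\le1$, we have $F_s=(1-e^t)(1+O(\eta))$ and $|\dot F|\lesssim|t|e^{\operatorname{Re}t/2}$. So $\xi$ is analytic and bounded there, and $\xi'''=O(1)$ for real $t\ge-1$.
- On $[t_C,-1]$, we have $\xi=O(t^2)$, and the first three derivatives of $F_s$ are $O(e^t)$. Differentiating $2F\xi'+F'\xi=\dot F$ twice gives $|\xi'''|\lesssim be^{bt}+t^2e^t$, whose integral is $O(1)$. Also $|\xi S|\lesssim t_C^2e^{t_C}\lesssim1$ at $t_C$.

Thus $|\partial_s\delta_+|\lesssim1/\nu_+$. Replacing $s=\eta$ by $s=0$ changes $\delta_+(t_C)$ by $O(\eta/\nu_+)=O(1/I)$.

At $s=0$ the solution is the Macdonald function $K_{i\nu_+}(z)$ with $z=\nu_+e^{t/2}$. As $z\to0$ it is asymptotically proportional to $\sin[\arg\Gamma(1+i\nu_+)-\nu_+\log(z/2)]$ (Ref. [20], Sec. 10.45). The action integral is $\nu_+\log(2\nu_+/z)-\nu_++o(1)$. Hence $\delta_+(-\infty)=\pi/4+\phi(\nu_+)$. By Eq. (B1), moving from $-\infty$ to $t_C$ costs $O(e^{t_C}/\nu_+)=O(1/I)$.

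### 5. Small angular momentum, $\lambda<1/10$

Here $I\asymp k$ and $x_-<-2$. We take $L>0$, since the case $L=0$ follows by continuity. Apply Eq. (B3) at $x_0=-1$, with $k$ as the parameter and $L$ fixed. Then $\xi=(1+\zeta)/k$, where
$$\zeta=\frac\alpha2(V-\lambda^2)^{-1/2}\int_{x_-}^xe^{ax}(V-\lambda^2)^{-1/2}dx,\qquad2(V-\lambda^2)\zeta'+V'\zeta=\alpha e^{ax}.$$

Consider the half-strip $\operatorname{Re}x\le-\log2$, $|\operatorname{Im}x|\le\frac12$. There the ratio $(V-\lambda^2)/(e^{2x}-e^{2x_-})$ differs from $1$ by at most $2^{-\alpha}a/2\le\frac12$, and $\alpha|e^{ax}|\lesssim|e^{4x}|$. It follows that $|\zeta|\lesssim|e^{2x}|+e^{2x_-}$.

For $\operatorname{Re}x\le x_--1$, the differential equation for $\zeta$ then gives $|\zeta'|\lesssim|e^{2x}|$. By Cauchy's inequalities, $|\zeta'''|\lesssim e^{2x}$ for all real $x\le-1$. Since $q'\asymp k^2e^{2x}$ there, Eqs. (B3) and (B4) yield $|\partial_k\delta_-(-1)|\lesssim k^{-2}$.

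As $k\to\infty$, the solution tends, up to normalization, to $J_L(z)$ for bounded $z=ke^x$. The defect of $J_L$ is $\pi/4+O_L(1/z)$. By Eq. (B1), the transport from $z$ to $x=-1$ costs $O_L(1/z)$. So $\delta_-(-1)\to\pi/4$, and integration over $k$ gives $\delta_-(-1)=\pi/4+O(1/k)$. The transport to $x_C$ costs $O(1/k)$. This completes the proof of Eq. (B2).

### 6. Counting the levels

The level $k_{nL}$ is characterized by $\Theta_-+\Theta_+=(n+1)\pi$ at $x_C$. By Eq. (B2), the continuous function
$$\Theta_-+\Theta_+-\pi I-\pi/2-\phi(\nu_+)$$
lies within $O(1/I)$ of a multiple of $\pi$. The parameter set $\{\alpha\ge2,\ 0\le\lambda<\lambda_C,\ I\ge I_0\}$ is connected, so this multiple is constant. It is zero, because the levels at $\alpha=2$ satisfy $I=n+\frac12$.

Letting $I$ increase from $I_0$ reaches every level with $n\ge n_0$. This proves Eq. (3.2) with $\nu_+$ in place of $\nu$ and with error $O(1/n)$.

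Finally, $\nu^2-\nu_+^2=(2k/a)^2(1-e^{2x_+})\ge0$. For $\eta\ge\eta_0$, both phases are $O(1/I)$. For $\eta<\eta_0$, we have $1-e^{2x_+}\lesssim\alpha^{-1}\log(2/p)$ and $p^3\gtrsim1/k$. Therefore
$$|\phi(\nu)-\phi(\nu_+)|\lesssim\frac{\nu^2-\nu_+^2}{\nu_+^3}\lesssim\frac{\log(2/p)}{\alpha p^2\nu_+}\lesssim\frac{\log k}I.\qquad∎$$

## Appendix C: Summation along Regge trajectories

Let $\lambda(u,k)$ solve $kj(\lambda)=u$, and put $U=u+k\alpha^{-3/2}\asymp k\theta^3$. We have $\partial_u(k\lambda)=-1/f$, $\partial_k(k\lambda)=\tau/2\pi$ and $1-\lambda^2\gtrsim\theta^2$. Lemma 1 then gives

$$\partial_u^2(k\lambda)\asymp\frac\rho{\theta U},\quad|\partial_u^3(k\lambda)|\lesssim\frac\rho{\theta U^2},\quad|\partial_u\chi|\lesssim\frac1{\theta U},\quad|\partial_k^2(k\lambda)|\lesssim\frac1k,\quad|\partial_k\chi|\lesssim\frac1{\theta k}.\tag{C1}$$

For $u=n+\frac12$, put $e_n=(\log k)/(\theta u)$. Since $1/\theta\lesssim\min\{\alpha^{1/2},(k/u)^{1/3}\}$,
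$$\sum_n\min(1,e_n)\lesssim R.\tag{C2}$$

Lemma 2 and monotonicity in $n$ show that $k_{nL}\asymp n+L$ when $n+L$ is large. So the part of $G$ with $|x|>k^{1/2}$ is negligible. By a dyadic partition, it suffices to treat a Lipschitz $G$ supported in $[-X,X]$, with $1\le X\le k^{1/2}$, and to obtain an error polynomial in $X$.

**Discarded trajectories.** We drop two groups of $n$ from both sides of Eq. (3.3).

- If $e_n>1$, then $n=o(k)$, so the relevant levels have $L\gtrsim k$. The Hellmann–Feynman formula gives $\partial(k_{nL}^2)/\partial(L^2)=\int y^2\big/\int Vy^2\ge1$. Each such $n$ therefore has $O(X)$ levels within distance $X$ of $k$. By Eq. (C2), there are $O(R)$ such $n$.
- If $|u-kj(0)|\le C_1X$, with $C_1$ a large constant, Lemma 2 forces $L=O(X)$. Larger values of $u$ give no relevant levels.

Every multiplicity is $O(k^{D-2})$. The cost is thus $O(X^2k^{D-2}R)$, and the same bound holds on the right side of Eq. (3.3).

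**Remaining trajectories.** Let $k'=k_{nL}$ with $|k'-k|\lesssim X$. By Lemma 2, the action $u'=k'j(L/k')$ equals $u-\phi/\pi+O(u^{-1}\log k)$. Expand $L=k'\lambda(u',k')$ first in $u'$ and then in $k'$, using Eq. (C1):

$$L=L_n+\frac{\tau_n}{2\pi}(k'-k)+O\Big(e_n+\frac{X^2}k+\frac X{\theta k}\Big).\tag{C3}$$

The error is both $O(1)$ and $O(X^2e_n)$. The level $k_{nL}$ increases continuously with $L$, and at $L=0$ it lies below $k-C_1X/2$. Hence Eq. (C3) covers every $L$ that contributes to either side of Eq. (3.3), and all of these have $\ell\ge1$.

The Lipschitz property and Eq. (C2) bound the resulting error by $O(X^3k^{D-2}R)$. The multiplicity of the level is $2$ for $D=2$. For $D\ge3$ it is $w(\lambda_n)+O(k^{D-3}(X+1/\theta))$. Since $\sum_n1/\theta\lesssim k$, replacing it by $w(\lambda_n)$ costs $O(X^2k^{D-2})$. ∎

## Appendix D: Stationary points and end points

Write $e(x)=e^{2\pi ix}$. Poisson summation turns the inner sum in Eq. (3.3) into
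$$\frac{\tau_n}{2\pi}\sum_{m\in\mathbb Z}(-1)^{mD}\hat G(m\tau_n)\,e(mL_n).$$
For $m=0$ the summand is monotone in $n$. Replacing the sum over $n$ by an integral costs $O(k^{D-2})$, and Eq. (A1) at $s=D$ evaluates the integral as $\hat G(0)g_{\rm TF}$.

For $m\ge1$, after removing a constant multiple of $k^{D-2}m^{-2}$, we must evaluate
$$\sum_{u=n+1/2}A(u)\,e(mk\lambda),\qquad A=m^2\lambda^{D-2}\tau\,\hat G(m\tau)\,e(m\chi).\tag{D1}$$
By Eq. (C1), $|A|\lesssim1$ and $|A'|\lesssim m/(\theta U)$.

### 1. A stationary-phase estimate

Let $\Phi$ be $C^2$ and piecewise $C^3$ with $\Phi''>0$, and let $A$ be Lipschitz. Outside a bounded interval $J$, let $\Phi$ be quadratic and $A$ constant. Suppose that, for some $\Lambda\ge1$,
$$|A|\lesssim1,\qquad|A'|\le\Lambda\Phi'',\qquad|\Phi'''|\le\Lambda\Phi''^2 .$$
Suppose also that $\Lambda$, $1/\Phi''$ and $\sup_J|\Phi'|$ are bounded by a fixed power of $k$. With a star denoting the stationary point and $\sigma^2=\Phi''_*$,

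$$\int_{\mathbb R}A\,e(\Phi)\,du=\sigma^{-1}A_*\,e(\Phi_*+\tfrac18)+O(\Lambda\log k).\tag{D2}$$

To prove this, use the slope $y=\Phi'$ as the variable. Both $A$ and $\log\Phi''$ are $\Lambda$-Lipschitz in $y$. Integration by parts bounds the contribution of $|y|\ge1/\Lambda$ by $O(\Lambda\log k)$.

On $|y|\le1/\Lambda$ we have $\Phi''\asymp\sigma^2$. If $\sigma\ge1/\Lambda$, this region and the main term are both $O(\Lambda)$.

Otherwise define $z$ by $\Phi-\Phi_*=z^2/2$, with the sign of $y$. From $z'=y/z$ and $z''=(\Phi''-z'^2)/z$ we get $z'=\sigma(1+O(\Lambda|y|))$ and $dz'/dy=O(\Lambda\sigma)$. The amplitude $A_*z'/\sigma$ gives the main term up to $O(\Lambda)$. The difference $A-A_*z'/\sigma$ is $O(\Lambda|y|)$, with $y$-derivative $O(\Lambda)$. It contributes $O(\Lambda)$ on $|y|\le\sigma$, and $O(\Lambda\log k)$ on the rest, by parts.

### 2. Reductions

By Lemma 1, $K\asymp\rho v/m$ on the family $(v,m)$. Hence

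$$|P_{vm}|\lesssim\frac{k^{D-2}}{m^2}\sqrt{\frac k{\rho m}}\Big(\frac mv\Big)^2,\qquad|C_m|\lesssim\frac{k^{D-2}}{m^2\sigma_m}.\tag{D3}$$

We have $\sum_v(m/v)^2\lesssim1+\rho m$ over the existing families, and $\sigma_m^2\asymp\rho m\alpha^2/k$. This proves absolute convergence.

If $\rho<1/k$, every term in Eq. (3.7) is within the remainder. So assume $\rho\ge1/k$. The terms with $m>k$ contribute $O(k^{D-2})$ in both Eq. (D1) and Eq. (3.7), so assume $m\le k$.

Put $u_1=0$ if $\alpha\le k^{1/2}$, and $u_1=k^{1/4}$ otherwise. At this point, $\theta_1^{-1}\asymp\min(\alpha^{1/2},k^{1/4})$. Restricting Eq. (D1) to $J=[u_1,kj(0)]$ costs $O(1/\theta_1)$.

### 3. Poisson summation in $n$

We use van der Corput's truncated formula (Ref. [21], Lemma 3.5). If $h\in C^2$ has monotone derivative and $H_1<h'<H_2$ for integers with $H_2-H_1\ge2$, then
$$\sum_ne(h(n))=\sum_{H_1\le v\le H_2}\int e(h(x)-vx)\,dx+O\big(\log(H_2-H_1)\big).$$
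The variation of $A$ on $J$ is $O(m/\theta_1)$. By partial summation, Eq. (D1) therefore equals
$$\sum_{v=2m-1}^{\lceil m/f(u_1)\rceil+1}(-1)^v\int_JA\,e(\Phi)\,du+O\Big(\frac{m\log k}{\theta_1}\Big),\qquad\Phi=mk\lambda+vu .$$

Extend $\Phi$ quadratically and $A$ constantly beyond $J$. By Eq. (C1), the estimate (D2) applies with $\Lambda=C/\rho$. There are $O(1+\rho m/\theta_1)$ values of $v$, so its errors total $O((\rho^{-1}+m/\theta_1)\log k)$.

The two added half-lines give exact Fresnel integrals. Related end-point terms for exponential sums are studied in Ref. [22]. Three kinds of contribution result.

- **Stationary points in $J$.** Here $f=m/v$, $2\pi\Phi_*=k\tau_{vm}$, $\Phi''_*=v^3K/(km^2)$ and $e(m\chi)=e^{2iv\phi}$. This gives Eq. (3.4).
- **The upper end.** The slope there is $v-2m$. For $v=2m$ the half-line removes half of the stationary term, which gives $c_{vm}$. The other $v$ contribute $O(1/|v-2m|)$ each, and $O(\log k)$ in total.
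- **The lower end, for $u_1=0$.** The slope is $d=v-m\sqrt a$, and $\Phi''=\sigma_m^2$. For $d<0$ we subtract the outer half-line, which gives $-\sigma_m^{-1}\mathcal F(|d|/\sigma_m)$ times the end value of $Ae(\Phi)$. For $d\ge0$ the stationary point lies in the quadratic extension, and the full line minus the outer half-line gives $+\sigma_m^{-1}\mathcal F(d/\sigma_m)$. Completing the alternating sum to all $v$ costs $O(1)$. This gives Eqs. (3.5) and (3.6).

If $u_1=k^{1/4}$, then $\Phi''(u_1)\asymp m$, so each lower-end term is $O(1)$. Their total is $O(m/\theta_1)$. In the normalization of Eq. (D1), the bounds (D3) show that $C_m$ and the families with $v>m/f(u_1)$ together contribute $O(m^{1/2}k^{1/4})$. They may be included within the same error.

The total error is therefore
$$k^{D-2}\sum_{m\le k}\frac1{m^2}\Big(\frac1\rho+\frac m{\theta_1}\Big)\log k\lesssim k^{D-2}\Big(R+\frac{\log k}{\alpha-2}\Big).$$
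This proves Theorem 4. ∎
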